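\documentclass[aps,pre,onecolumn,nofootinbib,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathbb E}
\newcommand{\Ed}{\mathbf E}
\newcommand{\Lop}{\mathcal L}
\newcommand{\Ifi}{\mathcal I}
\newcommand{\CFB}{C_{\rm FB}}
\newcommand{\rB}{\rho_{\rm BSM}}
\newcommand{\mean}[1]{\langle #1\rangle}

\begin{document}

\title{Branching stochastic mechanics: Dynamical selection of Born matching
and relative screening in the locked reciprocal sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Does the Bohm/Fisher feedback of branching stochastic mechanics select a
Born-shaped connected weight with a finite correlation range? The original
construction assumes both the diagonal matching and a positive relative
relaxation rate. A later two-loop calculation finds screening but still
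imposes the matching. We derive both properties, without truncating the moment
hierarchy, for the one-dimensional reciprocal pair whose density channel is
locked by local population control. The dynamics reduces to a Wright-Fisher
equation whose relaxation rate is the mean Fisher information of the regulated
reciprocal product. This rate is initially zero. For every sufficiently
extended stationary state on a bounded nodal interval, we prove that its time
average becomes and remains positive. The connected kernel is then
exponentially screened at all times, and its diagonal approaches the Born
density up to an error that vanishes as the state spreads. In that limit, with
the density floor of the regulator removed, the stationary kernel is
$-\rho(X)\,\ee^{-|r|/\xi_\star}$. The length $\xi_\star$ is the unique solution
of an explicit gap equation and satisfies $2\ell<\xi_\star<5\ell/2$, where
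$\ell$ is the resolution of the Bohm functional.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Can the fluctuations around an extended quantum state generate their own
correlation length? Branching stochastic mechanics (BSM), introduced by
Dumonteil, Bischoff, Letourneau, Thulliez, and Doutre~\cite{BSM1}, makes this a
definite question. It treats the two real fields of the
Schr\"odinger-Nagasawa representation~\cite{Nagasawa} as the means of positive
branching fields. For a state of amplitude $R$ and Born density $\rho=R^2$,
these fields read $\Phi_F=R+\psi_F$ and $\Phi_B=R+\psi_B$ in the reciprocal
basis. The observables are
\begin{equation}
\CFB(x,y,t)=\E[\psi_F(x,t)\psi_B(y,t)],\qquad \rB(x,t)=-\CFB(x,x,t).
\end{equation}

The main result of Ref.~\cite{BSM1} is conditional. Suppression of the density
channel $\psi_F+\psi_B$ is taken to select an anticorrelated sector. If
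$\rB=\rho$ in that sector, and if an infrared expansion of the feedback has a
positive coefficient $\mu_{\rm FB}$, then
\begin{equation}
\CFB\simeq-\rho(X)\,\ee^{-|r|/\xi_{\rm FB}},\qquad
\xi_{\rm FB}^2=D_{\rm eff}/\mu_{\rm FB}
\label{eq:target}
\end{equation}
in one dimension, with $X=(x+y)/2$ and $r=x-y$. The matching, the sign of
$\mu_{\rm FB}$, and its value are left open. Bischoff and Dumonteil~\cite{BSM2}
subsequently obtained a finite screening length from a two-loop
two-particle-irreducible closure, which includes a Hartree contribution of the
Bohm vertex. That calculation truncates the interaction, and Born matching
remains an imposed fixed-point condition.

Here we keep the suppression of the density channel, enforce it exactly by
local population control, and derive the remaining ingredients of
Eq.~\eqref{eq:target}. The mechanism has three steps. The control absorbs the
fluctuating part of the Bohm rate and leaves its mean. That mean is negative,
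because it is minus a Fisher information. Finally, the Fisher information
cannot die out: branching separates the two fields into domains, and the
boundaries of these domains carry Fisher information.

Several ingredients are familiar from population genetics. A branching process
held at constant mass becomes a Fleming-Viot process~\cite{EM,Perkins}. At a
prescribed rate, our reduced equation is a stepping-stone model with mutation,
whose duality~\cite{Shiga,AT} and exponential two-point
function~\cite{KW,Korolev} are classical. Strong noise is known to segregate
the two types~\cite{BHO} and to produce the continuum voter model~\cite{HOV}.
Nonspatial Wright-Fisher dynamics with law-dependent coefficients is studied in
Ref.~\cite{Cordero}. In the present problem the relaxation rate is a nonlinear
functional of the spatial law, and it vanishes both in the initial state and
in a fully ordered state. The new results are the identification of this rate,
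the proof that it sustains itself, and the equation that fixes its value.

Section~\ref{sec:model} defines the locked dynamics and reduces it to one
equation. Section~\ref{sec:pair} derives a pair balance and a Fisher
inequality. Section~\ref{sec:selection} combines them to prove screening and
matching, and Sec.~\ref{sec:limit} determines the length for extended states.
Section~\ref{sec:discussion} separates the inputs from the conclusions.

\section{Locked reciprocal dynamics}
\label{sec:model}

\subsection{Reference state and regulated feedback}

We work in one dimension, the only one in which Brownian superprocesses have
densities~\cite{DH,KS}, so that the product $\Phi_F\Phi_B$ needs no further
cutoff. Let $R>0$ be the amplitude of a stationary state of energy $E$ on a
bounded nodal interval $\Omega$, with potential $V$ smooth on
$\overline\Omega$. We normalize $\int R^2=1$, extend $R$ by zero, and set
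\begin{equation}
D=\frac{\hbar}{2m},\qquad
\kappa^2=\frac{2m}{\hbar^2}\max_{\overline\Omega}(E-V).
\end{equation}
Thus $1/\kappa$ is the shortest local reduced de~Broglie wavelength. In the
infinite well, $\kappa$ is the wave number of the mode. The Schr\"odinger
equation gives $R''\ge-\kappa^2R$, and hence
\begin{equation}
\|R'\|_2\le\kappa,\qquad R_{\max}^2\le\|R\|_2\|R'\|_2\le\kappa .
\label{eq:kappa}
\end{equation}
We also treat the \emph{flat reference}, for which $\Omega=\mathbb R$, $R$ is
constant, $\kappa=0$, and the law is translation invariant. Integrals over the
center coordinate are then read per unit Born weight.

Both fields run on a common increasing clock, the backward field being read in
reversed time. In this representation each member diffuses with coefficient
$D$, as in the derivation of Eq.~\eqref{eq:target} in Sec.~VI\,D of
Ref.~\cite{BSM1}. Their common frozen generator is
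\begin{equation}
\Lop=D\left(\partial_x^2-R''/R\right),\qquad \Lop R=0,
\end{equation}
with Dirichlet conditions on $\partial\Omega$.

The Bohm potential $Q[\rho]=-(\hbar^2/2m)(\sqrt\rho)''/\sqrt\rho$ is evaluated
on a smoothed product. A bar denotes convolution with
$K(x)=\ee^{-|x|/\ell}/2\ell$. The feedback rate, measured from its value on the
smoothed reference, is
\begin{equation}
q=\frac2\hbar\left(Q[\rho_{\rm reg}]-Q[\bar R^2]\right),\qquad
\rho_{\rm reg}=(\bar\Phi_F+\eta\bar R)(\bar\Phi_B+\eta\bar R).
\label{eq:q}
\end{equation}
The floor $0<\eta\le10^{-3}$ keeps $Q$ defined if one field dies out. Our
bounds are uniform in $\eta$. We write $\mean{f}=\int\bar R^2f/\int\bar R^2$
for the regulated Born average.

\subsection{Population control and exact reduction}

For $a\in\{F,B\}$, the dynamics is the It\^o system
\begin{equation}
\dd\Phi_a=\left[(\Lop+q)\Phi_a+j\right]\dd t+\dd M_a-\Phi_a\,\dd\Lambda,
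\qquad \Phi_F+\Phi_B=2R .
\label{eq:full}
\end{equation}
The $M_a$ are the bare branching martingales. They are driven by independent
white noises and have local variance $2\nu\Phi_a$, where $\nu>0$ is the
coefficient $\nu_2$ of Ref.~\cite{BSM1}. The multiplier $\Lambda(x,t)$ is the
addition made here. It rescales both populations by the same local factor so
as to maintain the locking constraint.

The source $j=-\E[q\Phi_a]$ is the centering term of Ref.~\cite{BSM1}. On a
locked law symmetric under $F\leftrightarrow B$, it equals $-R\,\E q$ for both
fields. For the flat reference, $\E q$ is independent of $x$. For a confined
state we replace it by its Born average, following the constant-rate
projection of Sec.~IV\,B of that paper. In both cases,
\begin{equation}
j=\tfrac12\mu(t)R,\qquad \mu(t)=-2\,\E\mean q .
\label{eq:mudef}
\end{equation}
This completes the definition of the model.

Adding the two equations in \eqref{eq:full} gives
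$\dd\Lambda=(q+\mu/2)\dd t+(\dd M_F+\dd M_B)/2R$. We substitute this back and
put $\psi=\psi_F=-\psi_B$. The random rate $q$ cancels. The remaining noise is
$(\Phi_B\dd M_F-\Phi_F\dd M_B)/2R$, whose local variance is
$\nu\Phi_F\Phi_B/R$. Therefore
\begin{equation}
\partial_t\psi=\Lop\psi-\frac{\mu(t)}2\psi
+\sqrt{\frac{\nu(R^2-\psi^2)}{R}}\;\dot W,\qquad |\psi|\le R,
\label{eq:reduced}
\end{equation}
with $\dot W$ a space-time white noise. From $\psi=0$ the law remains
symmetric. Both fields are nonnegative and have mean $R$, so the
Schr\"odinger-Nagasawa first moments are preserved. The branching strength
defines the length
\begin{equation}
\ell_\nu=DR_{\max}/\nu .
\end{equation}
For confined states, Eq.~\eqref{eq:kappa} gives $\ell_\nu\le D\sqrt\kappa/\nu$.

\subsection{Fisher form of the relative rate}

Put $\bar s=\bar\psi/\bar R$ and $A^2=(1+\eta)^2-\bar s^2$, so that
$\rho_{\rm reg}=\bar R^2A^2$. Equation~\eqref{eq:q} becomes
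\[
q=-2D\,\frac{(\bar R^2A')'}{\bar R^2A}.
\]
Integration by parts gives $\mean q=-2D\mean{(A'/A)^2}$. For the flat
reference, translation invariance gives the same identity in expectation.
Equation~\eqref{eq:mudef} is thus the self-consistency condition
\begin{equation}
\mu(t)=\Ifi(t),\qquad \Ifi=D\,\E\mean\Psi,\qquad
\Psi=\left(\partial_x\ln A^2\right)^2 .
\label{eq:fisher}
\end{equation}
The rate is a mean squared Fisher score of the regulated product relative to
its reference, and is therefore nonnegative.

The rate is also bounded. Since $|K'|=K/\ell$, the smoothing of a nonnegative
function has logarithmic derivative at most $1/\ell$ in modulus. The two terms
$\partial_x\ln(1+\eta\pm\bar s)$ are then bounded by $2/\ell$, and they have
opposite signs. Hence
\begin{equation}
0\le\Psi\le4/\ell^2,\qquad 0\le\mu(t)\le4D/\ell^2 .
\label{eq:upper}
\end{equation}
By a \emph{solution} we mean a weak solution of Eq.~\eqref{eq:reduced} that
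satisfies Eq.~\eqref{eq:fisher} for almost every $t$. Existence is shown in
Appendix~\ref{app:exist}. Except in the statements of the theorems and where
units are displayed, we now set $D=\ell=1$.

\section{Pair hierarchy and Fisher inequality}
\label{sec:pair}

In this section $\mu(t)\ge0$ is any prescribed bounded rate. The field either
starts from $\psi=0$ or, when the rate is a positive constant, is stationary.

\subsection{Genealogical representation}

Let $s=\psi/R$ and $\gamma=\nu/R$, so that $\gamma\ge1/\ell_\nu$. Consider
particles that follow Nelson's diffusion~\cite{Nelson}, with generator
$\mathcal G=\partial_x^2+2(R'/R)\partial_x$. Each pair annihilates at rate
$\gamma(x_i)\delta(x_i-x_j)$, defined through its collision local time. Let
$N_t$ be the number of survivors and $\Ed$ the expectation for particles
started at $x_1,\dots,x_n$. For $\psi(\cdot,0)=0$, Appendix~\ref{app:exist}
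gives
\begin{equation}
\E\prod_{i=1}^ns(x_i,t)=
\Ed\left[\exp\left(-\frac12\int_0^t\mu(t-t')N_{t'}\,\dd t'\right);\,N_t=0\right].
\label{eq:dual}
\end{equation}
At a constant rate $\alpha>0$, the limit $t\to\infty$ gives the moments of the
unique stationary law. For two particles with annihilation time $\tau$, we
obtain $\CFB=-R(x)R(y)\,c$, where
\begin{equation}
c(x,y,t)=\Ed\left[\ee^{-\int_{t-\tau}^t\mu};\,\tau\le t\right],\qquad
c_\alpha(x,y)=\Ed\,\ee^{-\alpha\tau}
\label{eq:c}
\end{equation}
in the transient and stationary cases, respectively. In particular,
$0\le c\le1$. Without feedback, $\mu=0$ and $c\to1$, so the correlation range
grows until it covers the whole state.

\subsection{Balance of the reciprocal overlap}

The overlap $g(x,y)=\E[\Phi_F(x)\Phi_B(y)]$ equals $R(x)R(y)(1-c)$, so
$0\le g\le R\otimes R$. It\^o's rule gives
\begin{equation}
\partial_tg=(\Lop_x+\Lop_y)g+\mu\,(R\otimes R-g)-\gamma g\,\delta(x-y).
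\label{eq:g}
\end{equation}
We probe it with the normalized windows $\omega_p(r)=\frac p2\ee^{-p|r|}$.
Define
\begin{equation}
Y_p=\iint\omega_p(x-y)\,g,\quad
P_p=\iint\omega_p(x-y)\,R\otimes R,\quad
g_0=\int g(x,x)\,\dd x,\quad
J=\int\gamma g(x,x)\,\dd x .
\end{equation}
Then $0\le Y_p\le P_p\le1$ and $g_0\le\ell_\nu J$. The matching defect is
$g_0=\int|\rho-\rB|$.

Extend $g$ by zero to the plane. The first term of Eq.~\eqref{eq:g} then reads
$(\nabla^2+2\kappa^2)g-\Pi$. Here $\Pi$ is the sum of the outward flux through
the boundary of $\Omega^2$ and the bulk term
\[
\left[R''(x)/R(x)+R''(y)/R(y)+2\kappa^2\right]g .
\]
Both parts are nonnegative. Because $g\le R\otimes R$ and both functions vanish
on the boundary, each part is at most its value for $R\otimes R$. As measures,
\[
0\le\Pi\le(\nabla^2+2\kappa^2)(R\otimes R).
\]
Using $\omega_p''=p^2(\omega_p-\delta)$, we find
\[
0\le\iint\omega_p\Pi\le2p^2(P_p-1)+2\kappa^2P_p\le2\kappa^2 .
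\]
This shows that $P_p\ge1-\kappa^2/p^2$. Testing Eq.~\eqref{eq:g} against
$\omega_p$ now gives
\begin{equation}
\dot Y_p=2p^2(Y_p-g_0)-\frac p2J+\mu\,(P_p-Y_p)+e_p,\qquad |e_p|\le2\kappa^2 .
\label{eq:balance}
\end{equation}
The potential and the walls contribute only the error $e_p$.

\subsection{Lower bound on the Fisher rate}

The functional $\Ifi$ involves moments of all orders, but it admits a lower
bound that is linear in $g$. For $0<k\le1/200$,
\begin{equation}
\tfrac12\Ifi\ge9.8\,k^2Y_{2k}-29\,k^2Y_{1/2}-10\,k\kappa-63\,k^2\eta .
\label{eq:ineq}
\end{equation}
In words, fields that overlap at large separation but avoid each other locally
must carry Fisher information. The proof adapts the Modica-Mortola device of
bounding a gradient energy by a total variation~\cite{Modica}.

Let $\sigma=\bar s|\bar s|$, so that $\Psi=(\sigma'/A^2)^2$. Expand
$(|\sigma'|/A^2-5kA^2)^2\ge0$ and use $A^4\le1-\bar s^2+5\eta$. This gives
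\[
\Psi\ge10k|\sigma'|-25k^2(1-\bar s^2+5\eta).
\]
Write $\bar g=\bar R\otimes\bar R-\E[\bar\psi\otimes\bar\psi]$ for $g$ smoothed
in both variables, and put
\[
\bar g_0=\int\bar g(x,x)\,\dd x=\E\int\bar R^2(1-\bar s^2),\qquad
\mathcal T=\E\int\bar R^2|\sigma'| .
\]
Since $\Psi\ge0$ and $\int\bar R^2\le1$,
\begin{equation}
\Ifi\ge10k\,\mathcal T-25k^2(\bar g_0+5\eta).
\label{eq:young}
\end{equation}

To bound $\mathcal T$, consider $\Sigma=\bar\psi|\bar\psi|=\bar R^2\sigma$. By
Eq.~\eqref{eq:kappa},
\[
\E\int|\Sigma'|\le\mathcal T+2\int\bar R|\bar R'|\le\mathcal T+2\kappa .
\]
For real $u$ and $v$, one has $\big|u|u|-v|v|\big|\ge(u-v)^2/2$. Consequently
\[
\E|\Sigma(x)-\Sigma(y)|\ge\tfrac12\E\left[\bar\psi(x)-\bar\psi(y)\right]^2
\ge\bar g(x,y)-\tfrac12\bar g(x,x)-\tfrac12\bar g(y,y).
\]
We integrate this against $\omega_{2k}(x-y)$. The left side gives at most
$(\mathcal T+2\kappa)/2k$, because
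$\int|\Sigma(x+r)-\Sigma(x)|\,\dd x\le|r|\int|\Sigma'|$. On the right side,
$\omega_{2k}(r-u)\ge\omega_{2k}(r)\ee^{-2k|u|}$ implies
\[
K*K*\omega_{2k}\ge(1+2k)^{-2}\omega_{2k}\ge0.98\,\omega_{2k}.
\]
Hence
\begin{equation}
\mathcal T+2\kappa\ge2k\,(0.98\,Y_{2k}-\bar g_0).
\label{eq:tv}
\end{equation}
Finally, $K*K=\frac14(1+|r|)\ee^{-|r|}\le\frac54\omega_{1/2}$, so
$\bar g_0\le\frac54Y_{1/2}$. Inserting this and Eq.~\eqref{eq:tv} into
Eq.~\eqref{eq:young} proves Eq.~\eqref{eq:ineq}.

\section{Dynamical selection of screening and Born matching}
\label{sec:selection}

The two estimates of the preceding section lead to the main result. Its
numerical constants are not optimized.

\begin{theorem}
\label{thm:dyn}
Let $\ell_0=200(\ell+\ell_\nu)$ and suppose that $\kappa\ell_0\le1/400$. There
is a global solution starting from the uncorrelated state $\psi=0$, and every
such solution has the following properties.
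\begin{itemize}
\item[(i)] The gap persists. For all $0\le t_1\le t_2$,
\begin{equation}
\int_{t_1}^{t_2}\mu(t)\,\dd t\ge\frac{D}{\ell_0^2}(t_2-t_1)-\ln9 .
\label{eq:gap}
\end{equation}
\item[(ii)] The kernel is screened. For all $x$, $y$, and $t$,
\begin{equation}
0\le-\CFB(x,y,t)\le9R_{\max}^2\,\ee^{-|x-y|/2\ell_0}.
\label{eq:screen}
\end{equation}
\item[(iii)] The diagonal approaches the Born density:
\begin{equation}
\int|\rho-\rB(\cdot,t)|\,\dd x\le\frac{6\ell_\nu}{\ell}+\ee^{-4Dt/\ell^2}.
\label{eq:match}
\end{equation}
\end{itemize}
There is also a stationary solution with $D/\ell_0^2<\mu\le4D/\ell^2$. Every
stationary solution in this range obeys (ii), and obeys (iii) without the last
term.
\end{theorem}

For any fixed $\nu$ and $\ell$, the hypothesis holds once $\kappa$ is small
enough, and the residual in Eq.~\eqref{eq:match} is $O(\sqrt\kappa)$. For the
flat reference the hypothesis is empty, so screening occurs at every branching
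strength.

\subsection{Persistence of the gap}

Set $k=1/\ell_0$ and
\begin{equation}
Z=2Y_k-\tfrac65Y_{2k}+60k^2Y_{1/2}.
\end{equation}
Let $P_Z$ be the same combination of the $P_p$. Since $\kappa\le k/400$, we
have $P_Z\ge2(1-\kappa^2/k^2)-6/5\ge3/4$. Equation~\eqref{eq:balance} gives
\begin{equation}
\dot Z\ge4k^2Y_k-9.6k^2Y_{2k}+30k^2Y_{1/2}
+\left[(0.2k-15k^2)J-24.4k^2g_0\right]+\mu(P_Z-Z)-7\kappa^2 .
\label{eq:Zdot}
\end{equation}
The bracket is nonnegative, because $g_0\le\ell_\nu J$ and
$k(1+\ell_\nu)=1/200$.

Suppose that $\mu\ge\Ifi$, as is the case for a solution. Then
$\mu(P_Z-Z)\ge\mu(\frac14-Z)+\frac12\Ifi$, and Eq.~\eqref{eq:ineq} compensates
the negative term in $Y_{2k}$. The errors add up to
$10k\kappa+63k^2\eta+7\kappa^2\le k^2/10$. The terms that remain satisfy
$4k^2Y_k+k^2Y_{1/2}\ge2k^2Z_+$, where $Z_+=\max(Z,0)$. We arrive at the closed
inequality
\begin{equation}
\dot Z\ge2k^2Z_++\mu\left(\tfrac14-Z\right)-\frac{k^2}{10}.
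\label{eq:lyap}
\end{equation}

Initially $Z=P_Z\ge3/4$. The right side of Eq.~\eqref{eq:lyap} is positive
whenever $1/8\le Z\le1/4$, whatever the value of $\mu\ge0$. Thus $Z\ge1/4$ at
all times, and Eq.~\eqref{eq:lyap} implies $\dot Z\ge(k^2-\mu)Z$. On the other
hand, $Z\le2+60k^2<9/4$. Integrating $\dd\ln Z/\dd t\ge k^2-\mu$ from $t_1$ to
$t_2$ proves (i).

\subsection{Screening and diagonal matching}

Equations~\eqref{eq:c}, \eqref{eq:gap}, and \eqref{eq:upper} place the evolving
correlation between two stationary ones:
\begin{equation}
c_4(x,y)-\ee^{-4t}\le c(x,y,t)\le9\,c_{k^2}(x,y).
\label{eq:sandwich}
\end{equation}

For the upper bound, let $u=R(x)R(y)c_{k^2}$. Off the diagonal,
$(\Lop_x+\Lop_y)u=k^2u$, and therefore
\[
\nabla^2u\ge(k^2-2\kappa^2)u\ge\tfrac12k^2u .
\]
The function $u$ is bounded, vanishes on the boundary of $\Omega^2$, and is at
most $R_{\max}^2$ on the diagonal. The maximum principle on each side of the
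diagonal gives $u\le R_{\max}^2\ee^{-k|x-y|/2}$. This proves (ii).

For the lower bound, apply Eq.~\eqref{eq:balance} to the stationary law at rate
$\alpha$ and choose $2p^2=\alpha$. The terms in $Y_p$ cancel, leaving
\begin{equation}
\alpha g_0+\frac p2J=\alpha P_p+e_p .
\label{eq:sumrule}
\end{equation}
At $\alpha=4$ this gives $J\le\sqrt2\,(4+2\kappa^2)\le6$, and so
$g_0\le6\ell_\nu$. Integrating the left inequality of
Eq.~\eqref{eq:sandwich} along the diagonal against $\rho$ proves (iii).

\subsection{Stationary states}

Let $\Ifi_\alpha$ be the Fisher rate of the stationary law at constant rate
$\alpha>0$. It is continuous in $\alpha$ (Appendix~\ref{app:exist}) and at most
$4$. If $\Ifi_{k^2}\le k^2$, then Eq.~\eqref{eq:lyap} applies with $\mu=k^2$
and $\dot Z=0$. It gives
\[
0\ge k^2\left(2Z_+-Z+\tfrac14-\tfrac1{10}\right)>0,
\]
a contradiction. The equation $\Ifi_\mu=\mu$ therefore has a root in $(k^2,4]$.
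For any root in this range, $c_4\le c_\mu\le c_{k^2}$, and the preceding
estimates apply. This completes the proof of Theorem~\ref{thm:dyn}.

The residual in Eq.~\eqref{eq:match} cannot be dropped. For these stationary
states the right side of Eq.~\eqref{eq:sumrule} is at least $\mu-4\kappa^2>0$,
whereas exact matching would force $g_0=J=0$. For the flat reference,
Eq.~\eqref{eq:g} has the classical stepping-stone solution~\cite{KW,Korolev},
now with a self-consistent rate:
\begin{equation}
\CFB(r)=-\frac{\rho}{1+4\ell_\nu/\xi}\,\ee^{-|r|/\xi},\qquad
\xi=\sqrt{2D/\mu}.
\label{eq:flat}
\end{equation}
Since $\ell/\sqrt2\le\xi<\sqrt2\,\ell_0$, the defect is of order
$\ell_\nu/\ell$ when that ratio is small. Equation~\eqref{eq:flat} also
identifies the infrared coefficients of Ref.~\cite{BSM1}. They are
$\mu_{\rm FB}=\Ifi$ and $D_{\rm eff}=2D$, with no higher-gradient correction.

\section{Extended-state limit and reciprocal length}
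\label{sec:limit}

\subsection{Gap equation}

As a normalized state spreads, its amplitude decreases and the effective
branching rate $\gamma=\nu/R$ diverges. The strong-noise limit is therefore
reached without tuning $\nu$, and in this limit the gap equation becomes
explicit. With $B$ the Euler beta function, define for $z>0$
\begin{equation}
f(z)=\int_0^1\!\!\int_0^1
\Psi_0(u,v)\,\frac{(uv)^{z-1}[(1-u)(1-v)]^z}{B(z,z+1)^2}\,\dd u\,\dd v,
\qquad
\Psi_0=\left(\frac{u-v}{u+v}-\frac{u-v}{2-u-v}\right)^2 .
\label{eq:f}
\end{equation}

\begin{theorem}
\label{thm:limit}
The equation
\begin{equation}
f(z)=8z^2
\label{eq:gapeq}
\end{equation}
has exactly one positive root $z_\star$, and $1/5<z_\star<1/4$. Put
$\xi_\star=\ell/2z_\star$, so that $2\ell<\xi_\star<5\ell/2$. Fix $D$, $\nu$,
and $\ell$, and take any sequence of confined reference states and floors with
$\kappa\to0$ and $\eta\to0$. For every choice of stationary solutions with
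$\mu>D/\ell_0^2$,
\begin{equation}
\mu\longrightarrow\frac{\hbar}{m\xi_\star^2},\qquad
\int\left|\CFB\!\left(X+\tfrac r2,X-\tfrac r2\right)
+\rho(X)\,\ee^{-|r|/\xi_\star}\right|\dd X\longrightarrow0
\label{eq:limit}
\end{equation}
for every fixed $r$.
\end{theorem}

This is Eq.~\eqref{eq:target}, with the weight, profile, and length all
determined. The limit is independent of $\nu$ and of the shape of the
potential.

\subsection{Local telegraph law}

Since $\ell_0\to200$, the rates stay in a compact subset of $(0,\infty)$. Pass
to a subsequence along which $\mu\to2/\xi^2$. We measure the local variation of
the reference by
\[
\Delta(x)^2=R(x)^{-2}\int\ee^{-|y|}R'(x+y)^2\,\dd y .
\]
Equation~\eqref{eq:kappa} gives $\int\rho\Delta^2\le2\kappa^2$. The points with
$\Delta>\sqrt\kappa$ thus have Born weight at most $2\kappa$.

Choose any sequence of points $x$ with $\Delta(x)\to0$. By the Cauchy-Schwarz
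inequality, $R(x+y)/R(x)\to1$ uniformly on bounded windows in $y$. Such windows
eventually lie inside $\Omega$, and the drift $2R'/R$ tends to zero in $L^2$ on
them. The same inequality gives
\begin{equation}
\int K(y)\left|\frac{R(x+y)}{R(x)}-1\right|\dd y\le\Delta(x).
\label{eq:tails}
\end{equation}

Start the dual particles at distinct points $x+y_i$. The mean Brownian
occupation density is bounded on finite time intervals. Girsanov's theorem,
applied up to the exit from a large window, therefore shows that the recentered
paths converge in total variation to independent Brownian motions on any fixed
interval $[0,T]$. Two Brownian paths accumulate positive local time immediately
after meeting, and distinct pairs almost surely do not first meet at the same
time. Since $\gamma\ge1/\ell_\nu\to\infty$, annihilation becomes instantaneous.
Times beyond $T$ change the stationary form of Eq.~\eqref{eq:dual} by at most
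$\ee^{-\mu T/2}$.

The moments of $s(x+\cdot)$ thus converge to those computed from instantly
annihilating Brownian motions. Odd moments vanish. For even $n$ and
$y_1<\dots<y_n$, the limit is
\begin{equation}
M_n^\star=\exp\Big[-\frac1\xi\sum_{i=1}^{n/2}(y_{2i}-y_{2i-1})\Big].
\label{eq:telegraph}
\end{equation}
Indeed, this bounded function satisfies
$\sum_i\partial_i^2M_n^\star=nM_n^\star/\xi^2$, and it reduces to
$M_{n-2}^\star$ when two neighboring points coincide. Optional stopping at the
first collision and induction on $n$ identify it with the dual expectation.

These are the moments of a telegraph signal, which takes the values $\pm1$ and
flips at Poisson points of intensity $z=1/2\xi$. It is the continuum
counterpart of the equilibrium of Glauber's Ising chain~\cite{Glauber}.

\subsection{Evaluation of the Fisher rate}

For the telegraph signal, condition on $s(0)=1$; the other case is symmetric.
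Define
\[
u=\int_0^\infty\ee^{-y}\,\frac{1-s(y)}2\,\dd y,\qquad
v=\int_0^\infty\ee^{-y}\,\frac{1-s(-y)}2\,\dd y .
\]
These variables are independent and identically distributed. Decomposing at the
first flip gives $u=\ee^{-T}(1-\tilde u)$ in law, where $T$ is exponential with
rate $z$ and $\tilde u$ is an independent copy of $u$. This relation is a
contraction and so has a unique solution in law. The solution is
${\rm Beta}(z,z+1)$, because the product of independent ${\rm Beta}(z,1)$ and
${\rm Beta}(z+1,z)$ variables has that law. This is the classical distribution
of a filtered telegraph signal~\cite{WF}.

At the origin, $\bar s=1-u-v$ and $\bar s'=v-u$. At zero floor, $\Psi$ therefore
equals $\Psi_0(u,v)$, whose mean is $f(z)$.

Return to the finite systems. By Eqs.~\eqref{eq:tails} and
\eqref{eq:telegraph}, the bounded pair $(\bar s(x),\bar s'(x))$ converges in
moments, and hence in law, to its telegraph value. The function $\Psi$ is at
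most $4$. It is continuous in $(\bar s,\bar s',\eta)$ where $|\bar s|<1$, which
holds almost surely in the limit. Thus $\E\Psi(x)\to f(z)$.

The sequence of points was arbitrary, so this convergence is uniform on
$\{\Delta\le\sqrt\kappa\}$. Since also $\|\bar R-R\|_2\le\kappa$, we obtain
$\Ifi\to f(z)$. Self-consistency then requires $f(z)=2/\xi^2=8z^2$.

\subsection{Uniqueness of the selected length}

The duplication formula gives
$4^zzB(z,z+1)=\sqrt\pi\,\Gamma(z+1)/\Gamma(z+\frac12)$. Hence
\begin{equation}
\frac{f(z)}{z^2}=\frac{\Gamma(z+\frac12)^2}{\pi\,\Gamma(z+1)^2}
\int_0^1\!\!\int_0^1\Psi_0(u,v)\,
\frac{[16\,u(1-u)\,v(1-v)]^z}{uv}\,\dd u\,\dd v .
\end{equation}
The prefactor decreases with $z$, because $\ln\Gamma$ is convex. The integral
decreases strictly, because the quantity in square brackets is less than one
almost everywhere. Equation~\eqref{eq:gapeq} therefore has at most one root.
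Appendix~\ref{app:bounds} shows that it has one in $(1/5,1/4)$.

Every convergent subsequence consequently has $\xi=\xi_\star$, which proves the
first limit in Eq.~\eqref{eq:limit}. For the second,
Eq.~\eqref{eq:telegraph} with $n=2$ shows that the bounded function
$c(X+r/2,X-r/2)$ tends to $\ee^{-|r|/\xi_\star}$ in Born probability. Moreover,
$R(X+r/2)R(X-r/2)-\rho(X)\to0$ in $L^1$ by Eq.~\eqref{eq:kappa}. This proves
Theorem~\ref{thm:limit}.

\section{Discussion}
\label{sec:discussion}

\subsection{Status of the result}

Table~\ref{tab:status} lists the inputs and the conclusions. The locking
constraint is an input, and we have not shown that the uncontrolled equations
approach it. Locking alone gives neither conclusion, since the initial state is
locked with $\rB=0$ and the locked dynamics without feedback has no screening.
The constant-rate projection is a second input for confined states and is not
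needed for the flat reference. The common clock is also part of the model.
Reference~\cite{BSM2} pairs the fields at equal physical time, with opposite
generators, so our theorems do not test its two-loop approximation.

\begin{table}[b]
\caption{\label{tab:status}Status of the ingredients of Eq.~\eqref{eq:target}.}
\begin{ruledtabular}
\begin{tabular}{lll}
Ingredient & Ref.~\cite{BSM1} & Present work\\
\hline
Suppression of $\psi_F+\psi_B$ & selection condition & imposed by population control\\
Relative equation & infrared expansion & Eq.~\eqref{eq:g}, exact in the model\\
Positive relative rate & assumed & proved, Eq.~\eqref{eq:gap}\\
Born matching & imposed & proved with error bound, Eq.~\eqref{eq:match}\\
Screening length & undetermined & unique in the extended limit, Eq.~\eqref{eq:gapeq}\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Physical content and open problems}

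Born matching requires the mean product $\E[\Phi_F\Phi_B]$ to become negligible
compared with $\rho$. The telegraph law shows how this happens for two positive
fields of mean $R$. A typical realization consists of alternating domains, of
mean length $2\xi_\star$, in which one field equals $2R$ and the other
vanishes.

The selected length is set by the resolution of the Bohm functional and is much
shorter than the de~Broglie wavelength. The resolution $\ell$ is therefore a
physical parameter of the locked theory. At fixed $\ell$, Eq.~\eqref{eq:limit}
gives $\mu_{\rm FB}\propto1/m$. The mass exponent left undetermined in
Ref.~\cite{BSM1} is thus $\beta=-1$ in this limit, and the length does not
depend on the mass.

We have not proved uniqueness of the stationary solution at finite $\kappa$, or
convergence of $\mu(t)$ as $t\to\infty$. The bounds of Theorem~\ref{thm:dyn}
require neither. The fully ordered mixture $\psi\equiv\pm R$ is also
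stationary, with $\mu=0$, but Eq.~\eqref{eq:screen} shows that it is not
approached from the uncorrelated state. Time-dependent references, higher
dimensions, and the relation to measurement remain open.

\section{Conclusion}

In the locked one-dimensional reciprocal dynamics, the Bohm/Fisher feedback
generates a relative relaxation rate and sustains it. The connected kernel
keeps a finite range while its diagonal approaches the Born density, with an
explicit bound on the defect. For extended states the defect vanishes, and the
stationary kernel takes the product form proposed in Ref.~\cite{BSM1}, with its
length fixed by the gap equation~\eqref{eq:gapeq}.

\appendix

\section{Existence, duality, and continuity}
\label{app:exist}

\emph{Prescribed rate.}
Let $\mu(t)\ge0$ be bounded and measurable. The noise coefficient of
Eq.~\eqref{eq:reduced}, extended by zero for $|\psi|\ge R$, is bounded and
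continuous. Its minimum with $n(R-|\psi|)_+$ is Lipschitz in $\psi$ and
converges uniformly to it as $n\to\infty$. For these approximations, $R$ is a
supersolution and $-R$ is a subsolution. The comparison theorem for heat
equations with Lipschitz coefficients~\cite{DMP} keeps the solutions between
them. Bounded coefficients give uniform local H\"older moment
estimates~\cite{Walsh}, and hence tightness. Any limit is a continuous weak
solution with $|\psi|\le R$. On the line, this is the stepping-stone process of
Ref.~\cite{Shiga}.

\emph{Duality.}
The field $s=\psi/R$ obeys
\[
\partial_ts=\mathcal Gs-\tfrac12\mu s+\sqrt{\gamma(1-s^2)}\,\dot W .
\]
Apply It\^o's rule to a product of test-function averages. The bounded
continuous moments $M_n=\E\prod_is(x_i,t)$ then satisfy, in the sense of
distributions on $\Omega^n$,
\begin{equation}
\partial_tM_n=\Big(\sum_i\mathcal G_i-\frac n2\mu\Big)M_n
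+\sum_{i<j}\gamma(x_i)\,\delta(x_i-x_j)\big(M_{n-2}^{ij}-M_n\big),
\end{equation}
where $M_{n-2}^{ij}$ omits $x_i$ and $x_j$. This is the backward equation of the
annihilating system of Sec.~\ref{sec:pair}, with weight
$\exp(-\frac12\int\mu N)$.

The scale integral $\int\dd x/R^2$ diverges at both ends of $\Omega$, so the
particles never reach the boundary. The Feynman-Kac formula, first stopped on
compact subsets, expresses $M_n$ as the weighted expectation of the product of
the initial values of $s$ at the surviving particles. This is Shiga's moment
duality~\cite{Shiga,AT}, written for $s$. For zero initial data it is
Eq.~\eqref{eq:dual}. Since $|s|\le1$, the moments determine the law at each
time.

At a constant rate $\alpha>0$, the surviving particles contribute at most
$\ee^{-\alpha t/2}$. The moments therefore converge from any initial state.
Together with tightness, this gives a unique stationary law. Its moments are
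continuous in $\alpha$ by dominated convergence.

\emph{Self-consistent rate.}
For $\eta>0$, $\Psi(x)$ is a continuous function of the bounded linear
functionals $\bar\psi(x)$ and $\bar\psi'(x)$. Convergence of all moments thus
implies convergence of $\E\Psi(x)$, and by Eq.~\eqref{eq:upper} that of $\Ifi$.
In particular, $\Ifi_\alpha$ is continuous.

The set of rates $\{0\le\mu\le4\}\subset L^\infty(0,\infty)$ is convex, and it
is compact and metrizable in the weak-$*$ topology. By Eq.~\eqref{eq:upper},
the map $\mu\mapsto\Ifi$ sends this set into itself. If $\mu_n\to\mu$ in that
topology, the exponent in Eq.~\eqref{eq:dual} converges for each particle
history. Hence $\Ifi_n(t)\to\Ifi(t)$ boundedly for every $t$, and the map is
continuous. The Schauder-Tychonoff theorem supplies a fixed point, which is a
global solution.

\section{Bounds on the gap function}
\label{app:bounds}

In the triangle $u+v\le1$, put $u=tw$ and $v=t(1-w)$. Then
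\[
\Psi_0=(2w-1)^2\,\frac{(1-t)^2}{(1-t/2)^2},\qquad
(uv)^{z-1}\dd u\,\dd v=t^{2z-1}[w(1-w)]^{z-1}\dd t\,\dd w .
\]
We use $B(z,z+1)=B(z,z)/2$ and
\[
\int_0^1(2w-1)^2[w(1-w)]^{z-1}\dd w=\frac{B(z,z)}{2z+1}.
\]
For a lower bound on $f$, discard the other triangle and use
$(1-u)(1-v)\ge1-t$ and $1-t/2\le1$.

For an upper bound, fold the other triangle onto the first by
$(u,v)\mapsto(1-u,1-v)$, which leaves $\Psi_0$ unchanged. With $y=1-t$ and
$b=t^2/4$, the folding multiplies the density by
\[
1+\frac{uv}{(1-u)(1-v)}\le\frac{y+2b}{y+b}.
\]
The $t$-dependent factor of $\Psi_0$ is $y^2/(y+b)$. The product of these two
factors is at most $y$, since $y(y+2b)\le(y+b)^2$. Using also
$[(1-u)(1-v)]^z\le1$, we obtain
\begin{equation}
\frac{4B(2z,z+3)}{(2z+1)B(z,z)}\le f(z)\le\frac{4B(2z,2)}{(2z+1)B(z,z)} .
\end{equation}
Tabulated values of $\Gamma$ give $B(2/5,16/5)>1.44$, $B(1/5,1/5)<9.51$, and
$B(1/4,1/4)>7.41$, while $B(1/2,2)=4/3$. It follows that
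\[
f(1/5)>0.43>8/25,\qquad f(1/4)<0.48<1/2 .
\]
By continuity, Eq.~\eqref{eq:gapeq} has a root in $(1/5,1/4)$.

\begin{thebibliography}{99}
\bibitem{BSM1} E. Dumonteil, B. Bischoff, A. Letourneau, L. Thulliez, and
C. Doutre, Branching stochastic mechanics: Clustering and connected
correlations within a branching-process representation of the Schr\"odinger
equation, arXiv:2608.29807 (2026).
\bibitem{Nagasawa} M. Nagasawa, \emph{Schr\"odinger Equations and Diffusion
Theory} (Birkh\"auser, Basel, 1993).
\bibitem{BSM2} B. Bischoff and E. Dumonteil, Branching stochastic mechanics:
Relative localization and collective poles from Bohm/Fisher feedback,
arXiv:2609.02520 (2026).
\bibitem{EM} A. Etheridge and P. March, Probab. Theory Relat. Fields
\textbf{89}, 141 (1991).
\bibitem{Perkins} E. A. Perkins, Conditional Dawson-Watanabe processes and
Fleming-Viot processes, in \emph{Seminar on Stochastic Processes, 1991}
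(Birkh\"auser, Boston, 1992).
\bibitem{Shiga} T. Shiga, Stepping stone models in population genetics and
population dynamics, in \emph{Stochastic Processes in Physics and Engineering}
(Reidel, Dordrecht, 1988).
\bibitem{AT} S. Athreya and R. Tribe, Ann. Probab. \textbf{28}, 1711 (2000).
\bibitem{KW} M. Kimura and G. H. Weiss, Genetics \textbf{49}, 561 (1964).
\bibitem{Korolev} K. S. Korolev, M. Avlund, O. Hallatschek, and D. R. Nelson,
Rev. Mod. Phys. \textbf{82}, 1691 (2010).
\bibitem{BHO} J. Blath, M. Hammer, and M. Ortgiese, The scaling limit of the
interface of the continuous-space symbiotic branching model, arXiv:1312.2870.
\bibitem{HOV} M. Hammer, M. Ortgiese, and F. V\"ollering, Entrance laws for
annihilating Brownian motions and the continuous-space voter model,
arXiv:1801.06197.
\bibitem{Cordero} F. Cordero, C. Jorquera, H. Olivero, and L. Videla,
Wright-Fisher kernels: from linear to non-linear dynamics, ergodicity and
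McKean-Vlasov scaling limits, arXiv:2410.13107.
\bibitem{DH} D. A. Dawson and K. J. Hochberg, Ann. Probab. \textbf{7}, 683
(1979).
\bibitem{KS} N. Konno and T. Shiga, Probab. Theory Relat. Fields \textbf{79},
201 (1988).
\bibitem{Nelson} E. Nelson, Phys. Rev. \textbf{150}, 1079 (1966).
\bibitem{Modica} L. Modica, Arch. Ration. Mech. Anal. \textbf{98}, 123 (1987).
\bibitem{Glauber} R. J. Glauber, J. Math. Phys. \textbf{4}, 294 (1963).
\bibitem{WF} W. M. Wonham and A. T. Fuller, J. Electron. Control \textbf{4},
567 (1958).
\bibitem{DMP} C. Donati-Martin and E. Pardoux, Probab. Theory Relat. Fields
\textbf{95}, 1 (1993).
\bibitem{Walsh} J. B. Walsh, An introduction to stochastic partial differential
equations, in \emph{Lecture Notes in Mathematics}, Vol.~1180 (Springer, Berlin,
1986).
\end{thebibliography}

\end{document}
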